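\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathrm{BP}}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the number of Birch and Tverberg partitions\\ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1979, Sierksma conjectured that $n=3r-2$ points in the plane have at least $((r-1)!)^2$ Tverberg partitions. This is known for $r\le 3$ only. We prove it for every set in general position that differs from Sierksma's three-cluster pattern in at least $C\sqrt n\log^{7/2}n$ points. The proof finds one point that carries enough Birch partitions. Sets closer to the pattern remain open, apart from those that match it exactly.
\end{abstract}

\section{Introduction}

Tverberg's theorem~\cite{tv} of 1966 splits every set $X$ of $(d+1)(r-1)+1$ points in $\R^d$ into $r$ blocks whose convex hulls have a common point. The planar case goes back to Birch~\cite{birch}. Let $T(X)$ be the number of these unordered \emph{Tverberg partitions}.

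\begin{conj}[Sierksma~\cite{sierksma}]\label{conj}
$T(X)\ge((r-1)!)^d$.
\end{conj}

Equality holds for $d+1$ clusters of $r-1$ points at the vertices of a simplex, together with one point at its center. The only non-trivial pair $(d,r)$ for which the conjecture is known is $(2,3)$, by Hell~\cite{hell-con}. Sober\'on~\cite{sob} recently gave an elementary proof of that case.

Lower bounds were obtained by Vu\v{c}i\'c \& \v{Z}ivaljevi\'c~\cite{vz} for primes, by Hell~\cite{hell-pp} for prime powers, and by Blagojevi\'c \& Blagojevi\'c~\cite{bb} for all $r$. In the plane and for large $r$, all of these are below Hell's bound $(r-2)!$ from~\cite{hell-birch}. That bound has been improved only by constant factors~\cite{hell-con,sob}, and it is about the square root of the conjectured value.

From now on $d=2$, $k=r-1$ and $n=3k+1$. We prove the conjectured inequality for all planar sets outside a thin neighborhood of the extremal pattern. \emph{We do not prove the full planar conjecture.} Section~\ref{sec-rem} states what is left.

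A set is in \emph{general position} if no three points are collinear, and no three lines spanned by disjoint pairs are concurrent. By a limit argument, it is enough to prove Conjecture~\ref{conj} for such sets.

\medskip
\emph{Observation.} Call $(q,S)$ a \emph{vertex} of $X$ if either $S=\{q\}\subset X$, or $S\subset X$ consists of the endpoints of two segments crossing at $q$. In general position, a Tverberg partition consists of a vertex and a partition of $X\setminus S$ into triangles containing $q$. The latter is a \emph{Birch partition} of $X\setminus S$ to $q$. We denote their number by $\BP(X\setminus S,q)$.

Counting Tverberg partitions through Birch partitions is the idea of Hell~\cite{hell-birch,hell-col}. So is the method of moving a point and recording which triangles enter and leave. Hell works at whichever Tverberg point is given, where a single factorial is the best possible bound. We gain the second factorial by choosing the point.

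\medskip
Three concurrent lines cut the plane into six open sectors. A \emph{Sierksma triple} consists of three subsets $A_1,A_2,A_3\subset X$ of equal size that lie in the first, third and fifth of these sectors. Every triangle with one vertex in each $A_i$ then contains the common point of the lines. The \emph{defect} $m(X)$ is the least number of points of $X$ outside a Sierksma triple. Sierksma's example has defect $1$.

Throughout, $c,C>0$ are absolute constants that may change from line to line.

\begin{thm}\label{thm-birch}
Let $k$ be sufficiently large. Every set $X$ of $n=3k+1$ points in general position in the plane has a vertex $(q,S)$ with
\[
\BP(X\setminus S,q)\ \ge\ (k!)^2\exp\Big(c\,\frac{m(X)^2}{n}-C\log^7n\Big).
\]
\end{thm}

The \emph{depth} of a point is the least number of points of $X$ in a closed half-plane containing it. There is always a point of depth at least $n/3$.

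\begin{thm}\label{thm-tv}
Let $k$ be sufficiently large, and let $X$ be a set of $n=3k+1$ points in general position in the plane. Then Sierksma's inequality $T(X)\ge(k!)^2$ holds in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $m(X)\ge C\sqrt n\log^{7/2}n$.
\item Some point of the plane has depth at least $n/3+C\sqrt n\log^{7/2}n$.
\item $m(X)=1$.
\end{enumerate}
\end{thm}

Case (iii) holds for every $k$ and is a short consequence of a degree computed by Vre\'cica \& \v{Z}ivaljevi\'c~\cite{vrz}. The new cases are (i) and (ii).

Three further ideas come from elsewhere. Lemma~\ref{lem-ray} extends a result of Fox, Gromov, Lafforgue, Naor \& Pach~\cite[Prop.~2.1]{fglnp} to a measure that varies with the point. The weights in Lemma~\ref{lem-weights} are a hypergraph version of matrix scaling. Perfect matchings were counted through the entropy of a fractional matching by Cuckler \& Kahn~\cite{ck} and by Kwan, Safavi \& Wang~\cite{ksw}, under Dirac conditions that do not hold here.

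Theorem~\ref{thm-birch} is proved in Section~\ref{sec-birch}, and Theorem~\ref{thm-tv} in Section~\ref{sec-tv}.

\section{Proof of Theorem~\ref{thm-birch}}\label{sec-birch}

We first move a point through the plane to find $q$, together with a fractional Birch partition. We then rotate a line about $q$ to bound its entropy in terms of the defect. Finally, we round it. All triangles are closed and are identified with their vertex sets. We assume that $n$ is large.

For an absolutely continuous probability measure $\mu$, the \emph{load} of a ray is half the probability that it meets the segment between two independent $\mu$-random points.

\begin{lem}\label{lem-ray}
Let $\mu_1,\dots,\mu_n$ be absolutely continuous probability measures supported in the interior of a closed disc $D$. Let $\mu_p$ be a convex combination of them whose coefficients depend continuously on $p\in D$. Then there is a point $p\in D$ such that every ray from $p$ has $\mu_p$-load at least $1/9$.
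\end{lem}

\begin{proof}
Let $R_p(\theta)$ be the $\mu_p$-load of the ray from $p$ in direction $\theta$. Let $F_p(\theta)\in\R/\mathbb Z$ be the $\mu_p$-mass of the sector at $p$ from direction $0$ counterclockwise to $\theta$. Both are continuous in $(p,\theta)$. Call a ray \emph{light} if its load is less than $1/9$, and suppose that every $p\in D$ has a light ray.

Let two light rays from $p$ bound a sector of mass $s$. Every segment leaving the sector meets one of them. Hence $s(1-s)<2/9$, so $s<1/3$ or $s>2/3$. The values of $F_p$ on light rays thus have pairwise distances less than $1/3$, and so they lie in an arc of length $1/3$. Therefore the continuous function
\[
g(p)=\int_0^{2\pi}\max\{0,\tfrac19-R_p(\theta)\}\,e^{2\pi iF_p(\theta)}\,d\theta
\]
has no zero on $D$.

For $p\in\partial D$, the outward direction $\theta(p)$ has load $0$. So $g(p)$ is not a negative multiple of $e^{2\pi iF_p(\theta(p))}$. The loop $p\mapsto(p,\theta(p))$ is homotopic in $D\times S^1$ to a fiber, on which $F$ has degree one. Hence $g$ has winding number one on $\partial D$, a contradiction.
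\end{proof}

For weights $w_z>0$, $z\in X$, put $W=\sum_zw_z$. For a triangle $B\subset X$, put $w_B=\prod_{z\in B}w_z$.

\begin{lem}\label{lem-weights}
There are a vertex $(q,S)$, weights $w_z$, and numbers $0\le x_B\le w_B$ such that:
\begin{enumerate}[\rm(a)]
\item $0.4\,n^{-2/3}\le w_z\le7n^{-2/3}$ for all $z\in X$.
\item $\sum_{B\ni z}x_B=1$ for all $z\in X$.
\item $x_B=0$ if $B$ does not contain $q$, and $x_B=w_B$ if $B\subset X\setminus S$ contains $q$.
\item $\frac19-\frac{27}n\le\frac1{w_zW^2}\le\frac12$ for all $z\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w_-$ and $w_+$ for the two bounds in (a). For $0<\eta\le1$, let $\mu_z$ be the uniform measure on the disc of radius $\eta$ about $z$. Let $\pi_B(p)$ be the probability that $p$ lies in the triangle obtained by replacing each $z\in B$ by an independent $\mu_z$-random point. The function
\[
\sum_B\pi_B(p)\,w_B-\sum_z\log w_z+\eta\sum_z(\log w_z)^2
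\]
is strictly convex in the variables $\log w_z$. Its minimizer $w(p)$ on $[w_-,w_+]^X$ is therefore unique and continuous in $p$.

Apply Lemma~\ref{lem-ray} to $\mu_p=\sum_zw_z(p)\mu_z/W(p)$, with one large disc $D$ for all $\eta$. At the resulting point $p$, put $d_z=\sum_{B\ni z}\pi_Bw_B/w_z$.

Almost surely, a triangle $z'a'b'$ contains $p$ if and only if $a'b'$ meets the ray from $p$ pointing away from $z'$. So $d_z/W^2$ is an average of loads, minus the terms in which two of the three points come from the same disc. Those terms sum to at most $\frac32w_+/(nw_-)\le27/n$. Thus
\begin{equation}\label{eq-d}
\tfrac1{10}\le\tfrac19-\tfrac{27}n\le d_z/W^2\le\tfrac12 .
\end{equation}

Let $\eta\to0$ along a sequence for which $p$, $w$ and all $\pi_B$ converge, say $p\to q_0$. In the limit \eqref{eq-d} still holds, and the optimality conditions become
\[
w_zd_z\le1\ \text{ if }w_z>w_-,\qquad w_zd_z\ge1\ \text{ if }w_z<w_+ .
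\]

If some weight equals $w_+$, then $w_+W^2\le10$. Every smaller weight is at least $2/W^2\ge w_+/5$. So $W\ge nw_+/5$, which gives the contradiction $343=n^2w_+^3\le250$.

If some weight equals $w_-$, then $w_-W^2\ge2$. Every larger weight is at most $10/W^2\le5w_-$. This gives the contradiction $2\le25n^2w_-^3=1.6$.

Hence $w_zd_z=1$ for all $z$. With $x_B=\pi_Bw_B$, we obtain (a), (b) and (d).

We have $\pi_B=0$ if $B$ misses $q_0$, and $\pi_B=1$ if $q_0$ is interior to $B$. In particular, $q_0$ lies in the convex hull of $X$. The segments spanned by $X$ cut this hull into open cells, open edges and vertices. Let $(q,S)$ be a vertex in the closure of the piece containing $q_0$. Every triangle containing $q_0$ contains $q$. By general position, a triangle in $X\setminus S$ that contains $q$ has $q$ in its interior, and so it has $q_0$ in its interior. This proves (c).
\end{proof}

Put $Y=X\setminus S$ and $M=|Y|=3K$, where $K\in\{k,k-1\}$. As in~\cite{hell-col}, we encode $Y$ by a word in two signs. Rotate a directed line about $q$ through a half-turn. It meets the points of $Y$ one at a time, in an order $y_1,\dots,y_M$. Put $\varepsilon_i=+$ if $y_i$ is met by the forward ray, and $\varepsilon_i=-$ otherwise. For $i<j<l$,
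\begin{equation}\label{eq-alt}
y_iy_jy_l\text{ contains }q\quad\Longleftrightarrow\quad\varepsilon_i=\varepsilon_l=-\varepsilon_j .
\end{equation}

Let $L_s$ be a position of the line after $s$ points that avoids $X\setminus\{q\}$. We call $s$ a \emph{gap}. The points of $Y$ on one side of $L_s$ form the set
\[
H_s=\{y_i: i\le s,\ \varepsilon_i=+\}\cup\{y_i: i>s,\ \varepsilon_i=-\}.
\]

\begin{lem}\label{lem-sweep}
There is a number $0\le E\le n$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\sum_{z\in X}\log(1/w_z)\ge2k\log k+cE-C$.
\item For $1/n\le\delta\le c$, the word can be cut into at most $C\delta^{-1}\log n$ intervals, each of length at most $\delta n$, such that at most $4\delta nE$ pairs of opposite signs lie in a common interval.
\item $m(X)\le C\sqrt{n(E+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize the weights on $Y$ to numbers $v_1,\dots,v_M$ with sum $1$. Then $c/n\le v_i\le C/n$. Put $u_s=v(H_s)-\frac12$, so that $u_s-u_{s-1}=\varepsilon_sv_s$.

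Give the segment $y_iy_j$ the weight $v_iv_j$. Let $R_s^+$ and $R_s^-$ be the total weights of the segments crossing the forward and the backward ray of $L_s$. Then $R_s^++R_s^-=\frac14-u_s^2$. Continuing the rotation extends these sequences by
\[
\varepsilon_{s+M}=-\varepsilon_s,\qquad u_{s+M}=-u_s,\qquad R^\pm_{s+M}=R^\mp_s .
\]

In step $s$, one ray passes $y_s$. The other ray keeps its set of segments, namely those that form a triangle around $q$ together with $y_s$. The triangles through $y_s$ that meet $S$ have total $x$-weight $O(1/n)$. So Lemma~\ref{lem-weights} gives
\[
R^{-\varepsilon_s}_{s-1}=R^{-\varepsilon_s}_s=\frac1{w_{y_s}W^2}+O(1/n)\ \ge\ \frac19-\frac{C_0}n
\]
for an absolute constant $C_0$. Define
\[
\rho_s^\pm=R_s^\pm-\frac19+\frac{C_0}n,\qquad e_s=\rho_s^{-\varepsilon_s}\ge0,\qquad E=\sum_{s=1}^Me_s\le n .
\]
With $a^2=\frac1{36}+\frac{2C_0}n$, we have
\[
\sigma_s:=\rho_s^++\rho_s^-=a^2-u_s^2 .
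\]
Step $s$ leaves $\rho^{-\varepsilon_s}$ at the value $e_s$. It changes $\rho^{\varepsilon_s}$ by $-\varepsilon_sv_s(u_{s-1}+u_s)=O(1/n)$.

All $\rho_s^\pm$ are non-negative. Indeed, along a maximal run of plus signs, $\rho^-$ is a non-negative constant. So $\rho^+$ is a concave function of the increasing quantity $u$. At both ends of the run, $\rho^+$ equals the value $e_i$ of the adjacent minus sign. Runs of minus signs are symmetric. In particular, $|u_s|\le a\le1/5$.

Next we show that
\begin{equation}\label{eq-small}
\#\{0\le s\le M:\sigma_s\le t\}\le C(nt+1)\qquad\text{for all }t>0 .
\end{equation}
We may assume $t\le1/48$, so that $\sigma_s\le t$ implies $|u_s|\ge1/12$. Consider the maximal blocks of gaps with $|u|>1/24$. The total variation of $u$ is $1$, so at most $13$ blocks reach $|u|\ge1/12$. Within a block, $u$ has constant sign. Hence $\rho^+$ and $\rho^-$ are both monotone there, and every step changes one of them by at least $c/n$. So both lie in $[0,t]$ at no more than $C(nt+1)$ gaps of the block. This proves \eqref{eq-small}.

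\medskip
\emph{Property (a).} Put $f_z=9/(w_zW^2)$. Then $1-O(1/n)\le f_z\le9/2$ for all $z$, and $f_{y_s}=1+9e_s+O(1/n)$. Summing the equations $w_z=9/(f_zW^2)$ and using the AM--GM inequality gives
\[
W^3=9\sum_z\frac1{f_z}\ \ge\ 9n\prod_zf_z^{-1/n}.
\]
Therefore
\[
\sum_z\log\frac1{w_z}=\sum_z\log f_z+n\log\frac{W^2}9\ \ge\ \frac n3\log\frac{n^2}9+\frac13\sum_z\log f_z .
\]
The last sum is at least $cE-C$, and (a) follows.

\medskip
\emph{Property (b).} Cut greedily. The interval that starts at gap $s$ receives $\max\{1,\lfloor\delta n\sigma_s\rfloor\}$ letters, or all remaining letters if there are fewer. If it has at least two letters, then $\rho^+$, $\rho^-$ and $\sigma$ change by at most $C\delta\sigma_s\le\sigma_s/4$ along it.

Hence every interval but the last contributes at least $1/4$ to the sum
\[
\sum_{s=0}^{M-1}\min\{1,1/(\delta n\sigma_s)\}.
\]
Group the gaps dyadically by the size of $\delta n\sigma_s$. By \eqref{eq-small}, the sum is at most $C\delta^{-1}\log n$.

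Now let an interval $I$ with $|I|\ge2$ start at $s$. By symmetry, assume $\rho_s^+\ge\sigma_s/2$. Every minus sign $i\in I$ then has $e_i\ge\sigma_s/4\ge|I|/(4\delta n)$. So $I$ contains at most $4\delta n\sum_{i\in I}e_i$ pairs of opposite signs. Summing over $I$ proves (b).

\medskip
\emph{Property (c).} Step $s$ changes the product $\rho^+\rho^-$ by $O(e_s/n)$. Where $e_s$ is smallest, the product is $O(E/n)$. Hence it is $O(E/n)$ everywhere. Put $t=C_1\sqrt{(E+1)/n}$, with $C_1$ so large that $\rho_s^+\rho_s^-\le t^2/100$ for all $s$. We may assume that $t$ is below a small absolute constant, since otherwise (c) is trivial.

A \emph{pass} is a maximal block of gaps with $\sigma>t$ in the extended sequence. At each gap of a pass, one of $\rho^\pm$ is at least $t/2$ and the other is at most $t/50$. Steps have size $O(1/n)$, so the same one is large throughout the pass. Since $\rho^\pm_{s+M}=\rho^\mp_s$, every pass is finite.

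Call a step within a pass \emph{minor} if its sign is opposite to the superscript of the large $\rho^\pm$. A minor step has $e_s\ge t/2$, so there are $O(nt)$ minor steps per period. By \eqref{eq-small}, there are also $O(nt)$ steps outside passes, and $O(nt)$ passes.

The non-minor steps of a pass all move $u$ in the same direction. The weight of a pass is thus at most its net change $|\Delta u|$ plus twice the weight of its minor steps. Summing over one period, we get
\[
\sum_{\text{passes}}|\Delta u|\ \ge\ 1-O(t).
\]

At both ends of a pass, $|u|=\sqrt{a^2-t}+O(1/n)$. Call the pass \emph{long} if $u$ has different signs at its two ends. A pass that is not long has $|\Delta u|=O(1/n)$, and a long pass has $|\Delta u|\le2/5$. So every period has at least three long passes.

Between consecutive passes, $u$ does not change sign. Let $s_1<s_2<s_3$ be the first gaps of three consecutive long passes, and put $s_4=s_1+M$. Then $u_{s_1},\dots,u_{s_4}$ alternate in sign and have absolute value $1/6-O(t)$.

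For $i=1,2,3$, let $A_i$ consist of the points between $s_i$ and $s_{i+1}$ whose sign is that of $u_{s_{i+1}}$. Then $v(A_i)\ge1/3-O(t)$. The three sets lie in alternate sectors of the lines $L_{s_1},L_{s_2},L_{s_3}$.

Finally, $W^3=9\sum_z1/f_z\ge9n-C(E+1)$ and $w_zW^2\le9+O(1/n)$. So every $v_i$ is at most $(1+O(t))/n$, and $|A_i|\ge n/3-O(nt)$. Trimming the three sets to equal size gives $m(X)=O(nt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-birch}]
Cut the word as in Lemma~\ref{lem-sweep}(b) with $\delta=c_1/\log n$. The small constant $c_1$ is fixed at the end. Let $\ell$ be the number of intervals.

\medskip
\textbf{Step 1: Rounding.} A \emph{cell} is the set of all points of one sign in one interval, if this set is non-empty. A \emph{type} $\tau$ is a triple of cells from three different intervals whose signs alternate. By \eqref{eq-alt}, every triangle with one vertex in each cell of $\tau$ contains $q$. Let $N_\tau$ be the number of these triangles, and let $x_\tau$ be the sum of their values $x_B=w_B$.

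A triangle with $x_B>0$ and without a type either meets $S$ or has two vertices of opposite signs in one interval. As $x_B\le343/n^2$, these triangles have total weight $D_0\le4+C\delta E$. There are at most $(2\ell)^3$ types. Put
\[
\Lambda=D_0+(2\ell)^3=o(n),\qquad\gamma=60\Lambda/n,\qquad a_\tau=\lfloor(1-\gamma)x_\tau\rfloor,
\]
and let $j=\sum_\tau a_\tau$ and $\kappa=K-j$. Since $\sum_Bx_B=n/3$,
\begin{equation}\label{eq-kappa}
n/3-j\le21\Lambda\qquad\text{and}\qquad\kappa\ge20\Lambda-4/3 .
\end{equation}

Put $x'_B=x_Ba_\tau/x_\tau$ if $B$ has type $\tau$, and $x'_B=0$ if $B$ has no type. The part of a point $z$ that is left over is
\[
h(z)=\sum_{B\ni z}(x_B-x'_B)\in[0,1].
\]
For a cell $P$, the sum $h(P)=|P|-\sum_{\tau\ni P}a_\tau$ is an integer. Moreover, $h(Y)=3\kappa$, and every interval $I$ satisfies
\begin{equation}\label{eq-I}
h(I)\le\gamma|I|+3\Lambda\le4\Lambda\le\kappa/2 .
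\end{equation}

Each closed side of $L_s$ contains exactly $k+1-K$ points of $S$. It also contains a vertex of every triangle with $x_B>0$. Hence $h(H_s)+k+1-K\ge n/3-j$, and likewise for the other side. That is,
\begin{equation}\label{eq-half}
h(H_s)\ge\kappa-\tfrac23\qquad\text{and}\qquad h(Y\setminus H_s)\ge\kappa-\tfrac23 .
\end{equation}

\medskip
\textbf{Step 2: A Birch partition of the leftover.} We choose a set $Z\subset Y$ with exactly $h(P)$ points in each cell $P$, such that both sides of every $L_s$ contain at least $\kappa$ points of $Z$.

Let $I$ be the interval between the gaps $s_0$ and $s_1$. Suppose first that $h(H_{s_0})\le3\kappa/2$. Take the first $h(P)$ points if $P$ is the plus cell of $I$, and the last $h(P)$ points if $P$ is the minus cell. Whatever is chosen in the other intervals, we then have
\[
|Z\cap H_s|\ge h(H_s)\qquad\text{for }s_0\le s\le s_1 .
\]
By \eqref{eq-half} and integrality, $|Z\cap H_s|\ge\kappa$. By \eqref{eq-I}, the other side contains at least $3\kappa/2-h(I)\ge\kappa$ points of $Z$.

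If $h(H_{s_0})>3\kappa/2$, exchange ``first'' and ``last''. The same argument applies with the two sides exchanged.

Now use Birch's construction~\cite{birch}. Number the $3\kappa$ points of $Z$ cyclically around $q$, and form the triangles $\{i,i+\kappa,i+2\kappa\}$. Each side of every $L_s$ contains $\kappa$ consecutive points of $Z$, hence a vertex of each triangle. So all these triangles contain $q$.

\medskip
\textbf{Step 3: Counting.} A cell $P$ has $b_P=\sum_{\tau\ni P}a_\tau$ points outside $Z$. The number of partitions of $Y\setminus Z$ with $a_\tau$ triangles of each type $\tau$ is
\[
N=\prod_Pb_P!\Big/\prod_\tau a_\tau!\,.
\]
By Step 2, $\BP(Y,q)\ge N$. We use the estimates
\[
\log b_P!\ge b_P\log b_P-b_P\ge b_P\log|P|-|P|,\qquad
\log a_\tau!\le a_\tau\log a_\tau-a_\tau+\log(en).
\]
Since $\sum_P|P|\le n$ and $j\ge n/3-21\Lambda$, they give
\[
\log N\ \ge\sum_{\tau:\,a_\tau>0}a_\tau\log\frac{N_\tau}{a_\tau}-\frac{2n}3-C\Lambda\log n .
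\]

By the concavity of the logarithm and $a_\tau\le x_\tau$,
\[
\sum_{B\text{ of type }\tau}\frac{x_B}{x_\tau}\log\frac1{x_B}\ \le\ \log\frac{N_\tau}{x_\tau}\ \le\ \log\frac{N_\tau}{a_\tau}.
\]
The sum over $\tau$ above is therefore at least $\sum_Bx'_B\log(1/w_B)$. Replacing $x'$ by $x$ changes this expression by at most $C\Lambda\log n$, by \eqref{eq-kappa} and Lemma~\ref{lem-weights}(a). By Lemma~\ref{lem-weights}(b),
\[
\sum_Bx_B\log(1/w_B)=\sum_z\log(1/w_z).
\]
Lemma~\ref{lem-sweep}(a) and Stirling's formula now yield
\[
\log N\ \ge\ 2\log k!+cE-C\Lambda\log n .
\]

Here $\Lambda\log n\le Cc_1E+Cc_1^{-3}\log^7n$. Fix $c_1$ so small that the first term uses up at most half of $cE$. Lemma~\ref{lem-sweep}(c) gives $E\ge c\,m(X)^2/n-1$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-tv}}\label{sec-tv}

\begin{proof}
(i) Add the point $q$, or the two segments crossing at $q$, to a Birch partition from Theorem~\ref{thm-birch}. This gives a Tverberg partition into $k+1$ blocks, and different Birch partitions give different ones. Hence
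\begin{equation}\label{eq-main}
T(X)\ \ge\ (k!)^2\exp\big(c\,m(X)^2/n-C\log^7n\big).
\end{equation}
Under assumption (i), the exponent is non-negative.

\medskip
(ii) Take a Sierksma triple that omits $m=m(X)$ points. The sector of $A_i$ and its two neighbors form a closed half-plane. It misses the other two sets, so it contains at most $n/3+2m/3$ points of $X$. The three half-planes cover the plane. No point therefore has depth above $n/3+2m/3$, and (ii) implies (i).

\medskip
(iii) Let $X=A_1\cup A_2\cup A_3\cup\{x\}$, where $A_1,A_2,A_3$ is a Sierksma triple with $|A_i|=k$. Let $\mathcal K$ be the complex of partial maps $A_1\cup A_2\cup A_3\to[k+1]$ that are injective on each $A_i$. It is the join of three $k\times(k+1)$ chessboard complexes. Each of these is an orientable pseudomanifold, and its projection to the boundary of the simplex on $[k+1]$ has degree $\pm k!$; see~\cite{vrz}.

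Let $\xi_1,\dots,\xi_{k+1}\in\R^k$ be the vertices of a simplex with barycenter $0$. Following Sarkaria~\cite{sark}, map the vertex $(y,j)$ of $\mathcal K$ to $(y,1)\otimes\xi_j\in\R^{3k}$, and extend linearly.

A zero of this map would give $k+1$ disjoint blocks whose convex hulls have a common point. For each $i$, one of the blocks misses $A_i$. This is impossible, because $A_2\cup A_3$, $A_1\cup A_3$ and $A_1\cup A_2$ lie in three open half-planes with no common point.

The same argument applies while each $A_i$ is moved within its sector to a single point. At the end, the map is the join of the three projections, up to a linear isomorphism. So the original map has degree $\pm(k!)^3$ about the origin. A generic ray from the origin thus meets the images of at least $(k!)^3$ facets, and by compactness so does every ray.

Take the ray through $-(x,1)\otimes\xi_{k+1}$. Each of its facets becomes a Tverberg partition when $x$ is added to block $k+1$. An unordered partition arises from at most $k!$ facets. Hence $T(X)\ge(k!)^2$.
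\end{proof}

\section{Remarks}\label{sec-rem}

The table compares the lower bounds for $n=3k+1$ points in general position in the plane, for large $k$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Point sets & Lower bound for $T(X)$ & Source\\ \hline
all & $(k!)^{1/2+o(1)}$ & \cite{vz,hell-pp,bb}\\ \hline
all & $4\,(k-1)!$ & \cite{hell-birch,sob}\\ \hline
$m(X)=1$ & $(k!)^2$ & Theorem~\ref{thm-tv}(iii)\\ \hline
$m(X)\ge C\sqrt n\log^{7/2}n$ & $(k!)^2$ & Theorem~\ref{thm-tv}(i)\\ \hline
$m(X)\ge\epsilon n$, $\epsilon>0$ fixed & $(k!)^2e^{c\epsilon^2n}$ & \eqref{eq-main}\\ \hline
\end{tabular}
\end{center}

The last row applies with high probability to uniform random points in a convex body. Indeed, the centroid has depth at least $(4/9-o(1))n$ by Gr\"unbaum's inequality~\cite{gr}. Inequality \eqref{eq-main} also constrains the extremal sets: a set in general position that minimizes $T(X)$ has all but $O(\sqrt n\log^{7/2}n)$ of its points in a Sierksma triple.

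On the basis of experiments, Hell~\cite{hell-birch} conjectured that $k(d+1)$ points in $\R^d$ have at most $(k!)^d$ Birch partitions to a given point. Theorem~\ref{thm-birch} refutes this in the plane. It fails in every dimension $d\ge2$ for a simple reason. For independent uniform points on the unit sphere, a given simplex contains the origin with probability $2^{-d}$~\cite{wendel}. The expected number of Birch partitions is therefore
\[
\frac{(k(d+1))!}{k!\,\big((d+1)!\,2^d\big)^k}=(k!)^d\Big(\frac{(d+1)^{d+1}}{(d+1)!\,2^d}\Big)^{k-o(k)}.
\]
The base on the right is $9/8$ for $d=2$, and it increases with $d$.

For large $k$, the planar case of Conjecture~\ref{conj} remains open only in the range
\[
1<m(X)<C\sqrt n\log^{7/2}n .
\]
There, \eqref{eq-main} falls short by a factor of at most $\exp(C\log^7n)$. A count at a single vertex cannot close this gap, because in some extremal sets the $(k!)^2$ partitions are spread over $k^2$ different vertices; the stretched moment curve of~\cite{bln} is an example.

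\end{document}
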